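\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\top}{\mathsf{top}}
\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\tok}{\mathsf{tok}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cycleveto}{\textsc{CycleVeto}\xspace}
\newcommand{\approvalveto}{\textsc{ApprovalVeto}\xspace}
\newcommand{\pluralityveto}{\textsc{PluralityVeto}\xspace}

\title{Veto Cycles and a Voting Rule with Metric Distortion\\ Below 3 from Threshold Approvals}
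\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic voting rule that sees only rankings cannot have metric distortion below 3.
Anshelevich, Filos-Ratsikas, Jerrett and Voudouris showed that distortion $1+\sqrt2$ is possible if every voter also approves the candidates who are at most $\alpha$ times as far from her as her top choice, and if the rule knows the distances between the candidates.
For rules that see nothing but the ballots, the optimal distortion was only known to lie between $1+\sqrt2$ and $3$.
We show that it is neither of these values.

Our rule builds on the generalized veto core of Kizilkaya and Kempe.
Each voter places one token on a candidate she approves, and voters cancel one another's tokens along cycles.
No voter ever vetoes a candidate she approves, and tokens move to a widely approved candidate when there is one.
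For $\alpha=2$, this rule has distortion at most $2.9$.
More generally, we prove that threshold approvals allow distortion below 3 if and only if $1<\alpha<3$.
In the other direction, every deterministic rule has distortion at least $5/2$, for every $\alpha$.
The distances between candidates, which are useless in the worst case to a rule that sees only rankings, thus become useful once approvals are available.
We do not determine the exact optimum, which lies in $[2.5,\,2.9]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A ranked ballot tells us which of two candidates a voter prefers, but not how much she cares.
An approval ballot tells us which candidates she finds acceptable, but not how they compare.
Asking for both takes little extra effort: the voter ranks the candidates and draws one line through her ranking.
It is natural to ask whether this line lets a voting rule make provably better choices.

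The framework of metric distortion makes the question precise \cite{ABEPS18}.
Voters and candidates are points of an unknown metric space, and voters prefer closer candidates.
The cost of a candidate is his total distance to the voters.\footnote{Throughout, a voter is ``she'' and a candidate is ``he''.}
The \emph{distortion} of a rule is the worst-case ratio between the cost of its winner and the smallest cost of any candidate.
With rankings alone, the optimal distortion of a deterministic rule is exactly 3 \cite{ABEPS18,GHS20}, and it is achieved by the simple rule \pluralityveto \cite{KK22}.
The lower bound uses just two candidates, so it persists when the rule is told the distances between the candidates.

Anshelevich, Filos-Ratsikas, Jerrett and Voudouris \cite{AFJV24} gave the line on the ballot a metric meaning.
The designer announces a threshold $\alpha\ge1$, and each voter approves every candidate whose distance from her is at most $\alpha$ times that of her top choice.
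They showed that rankings, threshold approvals and the distances between candidates together allow distortion $1+\sqrt2$.
The last of these three inputs, however, is not something that an election collects.
For rules that use only the ballots, their work leaves a gap between $1+\sqrt2$ and $3$ in general metric spaces, and we know of no later improvement.
This raises two questions. Can the ballots alone beat 3? If so, can they reach $1+\sqrt2$?

\medskip

We approach the first question through the generalized veto core of Kizilkaya and Kempe \cite{KK23}.
Their idea is to give the candidates arbitrary initial weights, let the voters cancel these weights by vetoes, and treat the record of who cancelled what as a matching that certifies the winner.
When each voter contributes one unit of weight to her top choice, the matching certifies distortion 3.
Two examples show what must change if we are to do better.

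\begin{example}\label{ex:approved-veto}
Voter 1 ranks $a$ above $b$ and approves both. Voter 2 ranks $b$ above $a$ and approves only $b$.
Each voter can cancel the other's weight, so both candidates are in the veto core.
But $a$ has distortion 3, because voter 1 may be midway between the candidates while voter 2 is located at $b$.
Candidate $b$ is approved by everyone and so has distortion at most $\alpha$.
Here voter 1 has used her veto on a candidate she approves.
\end{example}

\begin{example}\label{ex:popular}
Every voter has a top choice of her own. She ranks a common candidate $c$ second and approves only these two.
For $\alpha<3$, it is possible that every voter is at distance 1 from both candidates she approves and at distance 3 from all others.
Electing anyone's top choice then costs almost 3 times as much as electing $c$, who holds no weight at all.
\end{example}

The remedy for \cref{ex:approved-veto} is to let a voter abstain once she approves every remaining candidate.
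On its own, this breaks the matching: the abstaining voter's weight may already have been cancelled by someone else, and the analysis can no longer pay for it.
We therefore carry out vetoes only along \emph{cycles} of voters, so that a voter's veto and her weight are always used up together (see \cref{sec:cycles}).
The remedy for \cref{ex:popular} uses the freedom to choose the weights.
If some candidate is approved by a large majority, then the members of that majority put their weight on him (see \cref{sec:rule}).

\subsubsection*{Our Main Contribution}

We answer the first question positively and the second negatively.
Our rule \approvalveto runs in polynomial time and has distortion at most $2.9$ for $\alpha=2$ (\cref{thm:main}).
It has distortion below 3 for every $\alpha\in(1,3)$ (\cref{thm:all}), and no rule does for any other $\alpha$.
On the other hand, no deterministic rule has distortion below $5/2$, whatever the threshold (\cref{thm:lower}).
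Since $5/2>1+\sqrt2$, the guarantee of \cite{AFJV24} cannot be obtained without the distances between candidates.

\begin{center}
\begin{tabular}{lcc}
\toprule
Rankings and threshold approvals & Lower bound & Upper bound\\
\midrule
Previously & $1+\sqrt2\approx2.414$ & $3$\\
This paper & $2.5$ & $2.9$\\
\bottomrule
\end{tabular}
\end{center}

Our two bounds do not meet, and the exact optimal distortion remains open (see \cref{sec:conclusion}).

\subsubsection*{Related Work}

The closest work is \cite{AFJV24}, whose model we use.
Other ways of reporting strength of preference were studied by Abramowitz, Anshelevich and Zhu \cite{AAZ19}, who use comparisons between pairs of candidates, and by Abbaszadeh et al.\ \cite{AALS26}, who let voters mark intense preferences within their rankings.
Those ballots can describe preferences anywhere in a ranking, whereas ours compare each candidate only with the top choice.
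Frank and Peters \cite{FP26} study approval ballots that voters derive from their rankings and from plurality polls.

Elections in which every voter approves only her top choice are essentially the \emph{decisive} elections of Anshelevich and Postl \cite{AP17}.
For these, Gkatzelis, Halpern and Shah \cite{GHS20} obtained the bound $2+1/\alpha$ (in our notation).
Their inequality is one ingredient of our analysis.

The veto core originates with Moulin \cite{Moulin81}.
Kizilkaya and Kempe \cite{KK23} generalized it to arbitrary weights and characterized it by matchings.
They also introduced \emph{bottom trading cycles}, modeled on top trading cycles \cite{SS74}, as a proof device for rearranging a given matching.
We use such cycles to construct the matching, and we add abstention.
Berger et al.\ \cite{BFGT24} shift weight in the veto core toward a candidate who is predicted to be good; our shift toward a widely approved candidate is similar in spirit.

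Randomization is a different way to beat 3 \cite{CRWW24,CFHRWY26}. All rules in this paper are deterministic.

\section{Preliminaries}
\label{sec:prelim}

An \emph{election} consists of a set $V$ of $n$ voters, a finite set $C$ of candidates, and a ballot for each voter.
The ballot of $v$ is a ranking $\succ_v$ of $C$ together with an \emph{approval set} $A_v$, which is a non-empty initial segment of the ranking.
We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$, and $\top(v)$ for the first candidate in $\succ_v$.
The number of voters who approve $c$ is $\app(c)$.
A \emph{voting rule} maps every election to one candidate.

\subsection{Metric Distortion with Threshold Approvals}

Fix a threshold $\alpha\ge1$.
A metric $d$ on $V\cup C$ is \emph{consistent} with an election if, for every voter $v$,
\[
a\succ_v b \;\Longrightarrow\; d(v,a)\le d(v,b),
\qquad\text{and}\qquad
A_v=\{c\in C : d(v,c)\le\alpha\, d(v,\top(v))\}.
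\]
Let $\cost(c)=\sum_{v\in V}d(v,c)$.
The \emph{distortion} of a rule is the supremum, over all elections and all consistent metrics, of the cost of its winner divided by $\min_c\cost(c)$.
We write $\dist^*(\alpha)$ for the infimum of the distortion over all rules.
Since a rule may ignore the approvals, $\dist^*(\alpha)\le3$ \cite{GHS20}.
Our upper bounds also hold for pseudo-metrics, and our lower bounds use true metrics.

\subsection{Tokens and Witnessing Matchings}

We describe candidate weights by remembering who contributed them.
A \emph{token assignment} is a map $\tok:V\to C$ with $\tok(v)\in A_v$ for all $v$.
The weight of a candidate is the number of tokens on him.
By \cite{KK23}, a candidate $a$ lies in the veto core for these weights if and only if there is a permutation $\pi$ of $V$ with $a\succeq_v\tok(\pi(v))$ for all $v$.
We will not use this equivalence, but it motivates the next definition.

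\section{Veto Cycles and Matchings that Respect Approvals}
\label{sec:cycles}

In this section, we define matchings in which nobody vetoes a candidate she approves.
We show that they exist for every token assignment, and we derive the inequalities that they impose on the metric.

\begin{definition}[Approval Witness]\label{def:witness}
Given a token assignment, a permutation $\pi$ of $V$ is an \emph{approval witness} for candidate $a$ if the following hold for every voter $v$.
\begin{itemize}
\item If $\pi(v)=v$, then $a\in A_v$. We say that $v$ \emph{abstains}.
\item If $\pi(v)\ne v$, then $a\succeq_v\tok(\pi(v))$ and $\tok(\pi(v))\notin A_v$. We say that $v$ \emph{vetoes}.
\end{itemize}
\end{definition}

Notice that $\pi$ permutes the vetoing voters among themselves.

\subsection{\cycleveto}

\cycleveto, given in \cref{alg:cycle}, proceeds in rounds.
Each remaining voter looks at the candidates who still hold a token and finds the one she likes least.
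If she approves him, she points to herself. Otherwise, she points to the owner of one of his tokens.
The voters on one cycle then leave, and take their tokens with them.

\begin{algorithm}[h]
\caption{\cycleveto}
\label{alg:cycle}
\begin{algorithmic}[1]
\Statex \textbf{Input:} An election and a token assignment $\tok$.
\Statex \textbf{Output:} A candidate $a$ and an approval witness $\pi$ for $a$.
\State $R\gets V$
\While{$R\ne\emptyset$}
  \State $W\gets\{\tok(v):v\in R\}$
  \ForAll{$v\in R$}
    \State let $b_v$ be the candidate in $W$ whom $v$ ranks lowest
    \If{$b_v\in A_v$} $v$ points to herself
    \Else{} $v$ points to some $w\in R$ with $\tok(w)=b_v$
    \EndIf
  \EndFor
  \State choose a cycle of pointers (possibly a loop)
  \State for each $v$ on the cycle, let $\pi(v)$ be the voter she points to, and remove $v$ from $R$
\EndWhile
\State \Return $\pi$ and $a=\tok(v)$, for any voter $v$ removed in the last round
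\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cycle}
For every token assignment, \cycleveto returns a candidate and an approval witness for him.
\end{theorem}

\begin{proof}
In every round, each voter in $R$ points to exactly one voter in $R$, so there is a cycle.
The removed cycles partition $V$. Hence there are at most $n$ rounds, and $\pi$ is a permutation.

The winner $a$ holds the token of a voter who leaves in the last round, so $a\in W$ in every round.
Consider a voter $v$ in the round in which she leaves. Then $a\succeq_v b_v$.
If $b_v\in A_v$, then $\pi(v)=v$, and $a\in A_v$ because $A_v$ is an initial segment.
Otherwise, $\tok(\pi(v))=b_v\notin A_v$. Since $\tok(v)\in A_v$, this implies $\pi(v)\ne v$.
\end{proof}

\subsection{From Witnesses to Distances}
\label{sec:inequalities}

Fix a consistent metric $d$, a candidate $a$ with approval witness $\pi$, and any other candidate $o$.
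We want to compare $\cost(a)$ with $\cost(o)$.
If $d(a,o)=0$, the two costs are equal, so we may scale the metric to have $d(a,o)=1$.
For each voter $v$, let
\[
z_v=d(v,a),\qquad y_v=d(v,o),\qquad x_v=\min\{1,\;d(\tok(v),o)\}.
\]
Let $P$ be the set of voters who approve $o$, and let $N=V\setminus P$.

\begin{lemma}\label{lem:basic}
Let $v$ be a voter and $w=\pi(v)$.
\begin{enumerate}
\item[(a)] If $v$ abstains, then $z_v\le\alpha y_v$ and $y_v\ge\frac1{\alpha+1}$. If moreover $v\in N$, then $z_v\le y_v$ and $y_v\ge\frac12$.
\item[(b)] If $v$ vetoes, then $z_v\le y_v+x_w$ and $y_v\ge\frac{1-x_w}2$.
\item[(c)] We always have $x_v\le(\alpha+1)y_v$. If $v\in N$ or $\tok(v)=\top(v)$, then $x_v\le2y_v$. If both hold, then $x_v\le(1+\frac1\alpha)y_v$.
\item[(d)] If $v$ vetoes, $\tok(v)=\top(v)$ and $x_w<1$, then $x_v\le(1+\frac1\alpha)y_v+\frac1\alpha x_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
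Let $e_v=d(v,\top(v))$. Then $e_v\le y_v$, and $\alpha e_v<y_v$ if $v\in N$.
By the triangle inequality, $y_v+z_v\ge1$ and $z_v\le y_v+1$.

(a) Since $a\in A_v$, we have $z_v\le\alpha e_v$. This gives both upper bounds on $z_v$, and the lower bounds on $y_v$ follow from $y_v+z_v\ge1$.

(b) Since $a\succeq_v\tok(w)$, we have $z_v\le d(v,\tok(w))\le y_v+d(\tok(w),o)$.
Together with $z_v\le y_v+1$, this gives $z_v\le y_v+x_w$. Hence $1\le y_v+z_v\le2y_v+x_w$.

(c) We have $x_v\le y_v+d(v,\tok(v))$. The last term is at most $\alpha e_v$, and it equals $e_v$ if $\tok(v)=\top(v)$. All the claims now follow from the two bounds on $e_v$.

(d) Since $\tok(w)\notin A_v$ and $x_w=d(\tok(w),o)$, we have $\alpha e_v<d(v,\tok(w))\le y_v+x_w$. Substitute this into $x_v\le y_v+e_v$.
\end{proof}

Part (d) is what we gain by forbidding vetoes against approved candidates.
It says that a voter who cancels a token close to $o$ is subject to nearly the same bound as a voter in $N$, even if she approves $o$.

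Given a target distortion $\rho$, define the \emph{excess} of voter $v$ as
\[
g_v=\begin{cases}
z_v-\rho\,y_v & \text{if $v$ abstains},\\
x_v-(\rho-1)\,y_v & \text{if $v$ vetoes}.
\end{cases}
\]

\begin{lemma}\label{lem:excess}
$\cost(a)-\rho\cdot\cost(o)\le\sum_{v\in V}g_v$.
\end{lemma}

\begin{proof}
For a vetoing voter $v$, \cref{lem:basic}(b) gives $z_v-\rho y_v\le x_{\pi(v)}-(\rho-1)y_v$.
Summed over the vetoing voters, the terms $x_{\pi(v)}$ and the terms $x_v$ have the same total.
For abstaining voters, $z_v-\rho y_v=g_v$ by definition.
\end{proof}

\section{A Voting Rule with Distortion Below 3}
\label{sec:rule}

It remains to choose the tokens. We do so in this section, state the resulting guarantees, and then prove them.

\subsection{\approvalveto}

The rule \approvalveto, given in \cref{alg:approval}, has one parameter, a \emph{quota} $\theta\in(\frac12,1)$.

\begin{algorithm}[h]
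\caption{\approvalveto}
\label{alg:approval}
\begin{algorithmic}[1]
\Statex \textbf{Input:} An election and a quota $\theta$.
\State $\tok(v)\gets\top(v)$ for all $v\in V$
\State let $c^*$ be a candidate maximizing $\app(c^*)$
\If{$\app(c^*)\ge\theta n$}
  \State $\tok(v)\gets c^*$ for all $v$ who approve $c^*$
\EndIf
\State \Return the winner of \cycleveto for $\tok$
\end{algorithmic}
\end{algorithm}

The guarantees below hold however the arbitrary choices in the two algorithms are made.

\begin{theorem}\label{thm:main}
For $\alpha=2$, \approvalveto with quota $2/3$ has distortion at most $2.9$.
\end{theorem}

\begin{theorem}\label{thm:all}
For every $\alpha\in(1,3)$, there is a quota for which \approvalveto has distortion strictly less than $3$.
\end{theorem}

Both proofs distinguish whether the quota is met.
If it is not, then many voters do not approve $o$, and \cref{lem:basic}(c) and (d) yield a saving.
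If it is met, then many voters abstain, and \cref{lem:basic}(a) yields a saving.
For the second case, let $S$ be the set of voters who approve $c^*$, and let $U=V\setminus S$.

\begin{proposition}\label{prop:popular}
If the quota is met, then $\pi$ maps the vetoing voters of $S$ injectively to vetoing voters of $U$. Moreover, $|U\cap P|\le|S\cap N|$.
\end{proposition}

\begin{proof}
All tokens of $S$ are on $c^*$, and a voter in $S$ never vetoes $c^*$. This gives the first claim.
The second follows from $|P|=\app(o)\le\app(c^*)=|S|$ by subtracting $|P\cap S|$.
\end{proof}

\subsection{Proof of \cref{thm:main}}

Let $\alpha=2$ and $\rho=2.9$, and use the notation of \cref{sec:inequalities} for the winner $a$ and an arbitrary candidate $o$.
By \cref{lem:excess}, it suffices to show that $\sum_v g_v\le0$.
\Cref{lem:basic}(a) gives
\begin{equation}\label{eq:abstain}
g_v\le-0.3\ \text{ if $v$ abstains},\qquad g_v\le-0.95\ \text{ if $v$ abstains and $v\in N$}.
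\end{equation}
For a vetoing voter, $g_v=x_v-1.9y_v$. By \cref{lem:basic}(c) and $x_v\le1$,
\begin{equation}\label{eq:veto}
g_v\le0.05\,x_v\le0.05\quad\text{if $v$ vetoes, and $v\in N$ or $\tok(v)=\top(v)$}.
\end{equation}
We treat the two cases in separate lemmas.

\begin{lemma}\label{lem:unpopular}
If $\app(c^*)<2n/3$, then $\sum_vg_v\le0$.
\end{lemma}

\begin{proof}
Here every token is on its owner's top choice, and $|P|\le2|N|$.
Define the potential
\[
\varphi(x)=\min\{0.1,\ \tfrac4{15}x\},
\]
which equals $0.1$ exactly when $x\ge\frac38$.
For a voter $v$ with $w=\pi(v)$, let $h_v=g_v+\varphi(x_v)-\varphi(x_w)$.
Since $\pi$ is a permutation, $\sum_vh_v=\sum_vg_v$. We will show that
\[
h_v\le-0.1\ \text{ for } v\in N,\qquad h_v\le0.05\ \text{ for } v\in P.
\]
The lemma follows, because $0.05|P|-0.1|N|\le0$.
If $v$ abstains, then $h_v=g_v\le-0.3$ by \eqref{eq:abstain}. So assume that $v$ vetoes.

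First, let $v\in N$. By \cref{lem:basic}(c), $x_v\le1.5y_v$. Hence $g_v\le-0.4y_v$ and $\varphi(x_v)\le0.4y_v$.
If $x_w\ge\frac38$, then $h_v\le-0.4y_v+0.4y_v-0.1=-0.1$.
If $x_w<\frac38$, then \cref{lem:basic}(b) gives
\[
h_v\le-0.2(1-x_w)+0.1-\tfrac4{15}x_w\le-0.1 .
\]

Next, let $v\in P$. If $x_w\ge\frac38$, then $h_v\le g_v\le0.05$ by \eqref{eq:veto}.
If $x_w<\frac38$, then $\varphi(x_v)-\varphi(x_w)\le0.1-\frac4{15}x_w$, and \cref{lem:basic}(d) gives
\begin{equation}\label{eq:d}
x_v\le1.5y_v+0.5x_w .
\end{equation}
\begin{itemize}
\item Suppose that $x_w\le\frac13$. By \eqref{eq:d} and \cref{lem:basic}(b), $g_v\le0.5x_w-0.4y_v\le0.7x_w-0.2$. Hence $h_v\le\frac{13}{30}x_w-0.1\le\frac2{45}$.
\item Suppose that $x_w>\frac13$. Adding $0.2$ times \eqref{eq:d} to $0.8$ times the inequality $x_v\le2y_v$ gives $g_v\le0.1x_w$. Hence $h_v\le0.1-\frac16x_w\le\frac2{45}$.
\end{itemize}
Since $\frac2{45}<0.05$, this completes the proof.
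\end{proof}

\begin{lemma}\label{lem:popular}
If $\app(c^*)\ge2n/3$, then $\sum_vg_v\le0$.
\end{lemma}

\begin{proof}
Writing $[\cdot]$ for an indicator, define
\[
h_u=g_u+0.3+0.2\,[u\in N]\ \text{ for } u\in S,
\qquad
h_w=g_w-0.6-0.2\,[w\in P]\ \text{ for } w\in U.
\]
We have $|S|\ge2|U|$, and $|S\cap N|\ge|U\cap P|$ by \cref{prop:popular}. Thus $\sum_vg_v\le\sum_vh_v$.

By \eqref{eq:abstain}, $h_u\le0$ for every abstaining $u\in S$.
The voters in $U$ have their tokens on their top choices, so \eqref{eq:abstain} and \eqref{eq:veto} give $g_w\le0.05$, and hence $h_w\le0$, for every $w\in U$.
By \cref{prop:popular}, it now suffices to show that $h_u+h_w\le0$ whenever $u\in S$ vetoes and $w=\pi(u)$.
\begin{itemize}
\item If $u\in N$, then $g_u\le0.05$ by \eqref{eq:veto}. Hence $h_u+h_w\le0.05+0.05-0.3+0.2=0$.
\item If $u\in P$ and $w\in P$, then $x_u\le3y_u$ gives $g_u\le(1-\frac{1.9}3)x_u\le\frac{11}{30}$. Hence $h_u+h_w\le\frac{11}{30}+0.05-0.3-0.2<0$.
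\item If $u\in P$ and $w\in N$, then $x_w\le1.5y_w$ gives $g_w\le-\frac4{15}x_w$. By \cref{lem:basic}(b), $x_w\ge1-2y_u$. Therefore,
\[
g_u+g_w\le\min\{1,3y_u\}-1.9y_u-\tfrac4{15}(1-2y_u)=\min\{1,3y_u\}-\tfrac{41}{30}y_u-\tfrac4{15}.
\]
The right-hand side is largest at $y_u=\frac13$, where it equals $\frac5{18}$. Hence $h_u+h_w\le\frac5{18}-0.3<0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of \cref{thm:all}}

Let
\[
\xi=\frac{\alpha-1}{\alpha+1}\in(0,\tfrac12),\qquad
\sigma=\frac{3-\alpha}{\alpha+1}\in(0,1),\qquad
\theta=1-\frac\sigma4,\qquad
\eta=\frac\sigma4\min\Big\{\sigma,\frac{\xi^2}4\Big\}.
\]
We measure excess with $\rho=3$.
By \cref{lem:basic}(a), every abstaining voter has $g_v\le-\sigma$.
By \cref{lem:basic}(c), every vetoing voter with $\tok(v)=\top(v)$ has $g_v=x_v-2y_v\le0$.

\begin{lemma}\label{lem:general}
$\sum_vg_v\le-\eta n$.
\end{lemma}

\begin{proof}
First, suppose that the quota is not met. Then all excesses are non-positive, and $|N|\ge\sigma n/4$.
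Let $w\in N$ be a vetoing voter, and let $v=\pi^{-1}(w)$.
If $x_w\ge\xi/2$, then $x_w\le(1+\frac1\alpha)y_w$ gives $g_w\le-\xi x_w\le-\xi^2/2$.
If $x_w<\xi/2$, then \cref{lem:basic}(d) and (b) give
\[
-g_v\ \ge\ \Big(1-\frac1\alpha\Big)\frac{1-x_w}2-\frac{x_w}\alpha
\ =\ \frac{\alpha+1}{2\alpha}\,(\xi-x_w)\ \ge\ \frac\xi4\ \ge\ \frac{\xi^2}2 .
\]
In either case, $g_v+g_w\le-\xi^2/2$.
Each vetoing voter belongs to at most two such pairs.
So the total excess of the vetoing voters is at most $-\xi^2/4$ times the number of vetoing voters in $N$.
Adding the abstaining voters, we get $\sum_vg_v\le-\min\{\sigma,\xi^2/4\}\,|N|\le-\eta n$.

Now suppose that the quota is met. Then $|U|\le\sigma n/4$, and the voters in $U$ have non-positive excess.
A vetoing voter $u\in S$ has $x_u\le(\alpha+1)y_u$, and so $g_u\le\xi x_u\le\xi$.
By \cref{prop:popular}, at most $|U|$ voters in $S$ veto, so at least $n-2|U|\ge n/2$ voters in $S$ abstain.
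Hence $\sum_vg_v\le\xi\sigma n/4-\sigma n/2\le-\sigma n/4\le-\eta n$.
\end{proof}

Since $d(a,o)=1$, we have $\cost(a)-\cost(o)\le n$. By \cref{lem:excess,lem:general},
\[
\cost(a)-3\cost(o)\le-\eta n\le-\eta\,(\cost(a)-\cost(o)).
\]
Thus, the distortion is at most $1+\frac2{1+\eta}<3$. \qed

\section{A Lower Bound for Every Threshold}
\label{sec:lower}

In this section, we show that no choice of threshold brings the distortion down to $1+\sqrt2$.

\begin{theorem}\label{thm:lower}
For every $\alpha\ge1$,
\[
\dist^*(\alpha)\ \ge\ \max\Big\{\frac52,\ \ 2+\frac1\alpha,\ \ \min\{\alpha,3\}\Big\}.
\]
\end{theorem}

Combining this with \cref{thm:main,thm:all}, we obtain the following.

\begin{corollary}\label{cor:summary}
We have $\dist^*(\alpha)<3$ if and only if $1<\alpha<3$. Moreover, $2.5\le\inf_\alpha\dist^*(\alpha)\le2.9$.
\end{corollary}

\subsection{Distance Tables}

We specify metrics by their voter--candidate distances, and we allow ties at the approval threshold.

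\begin{definition}[Admissible Tables]
Given an election, a table $d:V\times C\to\mathbb R_{\ge0}$ is \emph{admissible} if:
\begin{enumerate}
\item[(T1)] each row $d(v,\cdot)$ is non-decreasing along $\succ_v$;
\item[(T2)] $d(v,c)\le\alpha\,d(v,\top(v))$ for $c\in A_v$, and $d(v,c)\ge\alpha\,d(v,\top(v))$ for $c\notin A_v$;
\item[(T3)] for all voters $v\ne w$, we have $\max_c|d(v,c)-d(w,c)|\le\min_c\,(d(v,c)+d(w,c))$.
\end{enumerate}
\end{definition}

In words, (T3) says that for any two rows, every entrywise difference is at most every entrywise sum.

\begin{lemma}\label{lem:tables}
Suppose that $\alpha<3$, or that every voter approves every candidate.
Then for every admissible table and every $\delta>0$, there is a consistent metric whose voter--candidate distances are within $3\delta$ of the table.
\end{lemma}

\begin{proof}
Add $\delta$ to $d(v,c)$ if $c\in A_v$, and add $3\delta$ otherwise. This preserves (T1).
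If $e$ is the old distance from $v$ to her top choice, then her approved candidates are now at distance at most $\alpha(e+\delta)$.
Any others are at distance at least $\alpha e+3\delta>\alpha(e+\delta)$.

Condition (T3) states that $d(v,c)\le d(v,c')+d(w,c')+d(w,c)$ for all $v,w,c,c'$.
The left side has grown by at most $3\delta$ and the right side by at least $3\delta$, so this still holds.
Give the complete bipartite graph on $V\cup C$ the new entries as edge lengths, all of which are positive.
By the inequality above, any three consecutive edges of a path can be replaced by one edge without increasing its length.
So every edge is a shortest path, and the shortest-path metric extends the new table.
\end{proof}

To prove a lower bound, it therefore suffices to give an election and, for each possible winner, an admissible table in which he is expensive.

\subsection{Small and Large Thresholds}

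The next proposition gives the earlier bound of $1+\sqrt2$, which is the value at which $2+1/\alpha$ and $\alpha$ cross.
Its constructions are variants of known ones (cf.\ \cite{GHS20,AFJV24}), and we include them for completeness.

\begin{proposition}\label{prop:extreme}
For every $\alpha\ge1$, we have $\dist^*(\alpha)\ge\max\{2+1/\alpha,\ \min\{\alpha,3\}\}$.
\end{proposition}

\begin{proof}
Let $V=C=\mathbb Z_K$ (as separate copies), and let voter $i$ rank $i\succ i+1\succ\dots\succ i-1$ and approve everyone.
If $a$ wins, let $o=a-1$.
Put each voter at distance $1$ from the candidates she ranks weakly above $o$, and at distance $\min\{\alpha,3\}$ from the rest.
Conditions (T1) and (T2) are immediate, and (T3) holds because all entries lie in $[1,3]$.
All voters but one rank $o$ above $a$, so $\cost(a)/\cost(o)\to\min\{\alpha,3\}$ as $K\to\infty$.

It remains to prove the bound $2+1/\alpha$, for which we may now assume that $\alpha<3$.
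Take two groups of $K$ voters each, and give every voter a top choice of her own, the only candidate she approves.
She ranks the other top choices of her group next, and those of the other group last.
Say that the winner $a$ is a top choice of the first group, and let $o$ be one of the second group.

Put each voter of the first group at distance $1$ from her top choice and at distance $\alpha$ from all other candidates.
Put each voter of the second group at distance $0$ from the candidates of her group and at distance $\alpha+1$ from the others.
Conditions (T1) and (T2) are immediate.
Two rows of the second group are equal. For any other two rows, all differences are at most $\alpha$ and all sums are at least $\alpha$. So (T3) holds.
Finally, $\cost(o)=K\alpha$ and $\cost(a)=(K-1)\alpha+1+K(\alpha+1)$, so the ratio tends to $2+1/\alpha$.
\end{proof}

\subsection{Proof of \cref{thm:lower}}

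\Cref{prop:extreme} already gives $5/2$ unless $2<\alpha<5/2$. We therefore fix $\alpha\in[2,5/2]$.

The idea is to build a chain of candidates $c_1,\dots,c_K$ along which approval fades slowly.
Nearly all voters prefer each candidate on the chain to his predecessor, and a minority may feel strongly about it.
So a rule cannot stop anywhere along the chain.
It cannot go to the end of the chain or beyond either, because a large majority approves $c_1$ and almost nobody approves the candidates there.

Let $K\ge2$ be large, let $\gamma=\frac{\alpha+1}{6\alpha}$, and let $k=\lfloor\gamma K\rfloor$.
There is one voter of \emph{type} $i$ for each $i\in\{1,\dots,K\}$, and there are $k$ voters of type $0$.
Besides $c_1,\dots,c_K$, there is one candidate $t_v$ for each voter $v$. Let $T$ be the set of these candidates.
A voter $v$ of type $i$ casts the ballot
\[
\underbrace{t_v\succ c_i\succ c_{i-1}\succ\dots\succ c_1}_{\text{approved}}
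\ \succ\ T\setminus\{t_v\}\ \succ\ c_K\succ c_{K-1}\succ\dots\succ c_{i+1},
\]
with $T\setminus\{t_v\}$ in any fixed order. In particular, a voter of type $0$ approves only $t_v$.

\begin{lemma}\label{lem:far}
For every $a\in T\cup\{c_K\}$, there is an admissible table with $\cost(c_1)\ge K$ and $\cost(a)\ge\frac52\cost(c_1)-2$.
\end{lemma}

\begin{proof}
Let $r=\frac2{\alpha+1}$, so that $r<1$ and $\alpha r+1=3-r$.
Put each voter of positive type at distance $1$ from the candidates she approves and at distance $3$ from the others.
Put each voter $v$ of type $0$ at distance $r$ from $t_v$ and at distance $\alpha r$ from all other candidates.
Conditions (T1) and (T2) are immediate. We check (T3) for two voters $v,w$.
\begin{itemize}
\item If both have positive type, then differences are at most $2$ and sums are at least $2$.
\item If both have type $0$, then differences are at most $(\alpha-1)r$ and sums are at least $(\alpha+1)r$.
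\item If only $v$ has type $0$, then the sum is $r+3$ at $t_v$ and at least $\alpha r+1=3-r$ elsewhere. All entries lie in $[r,3]$, so differences are at most $3-r$.
\end{itemize}
We have $\cost(c_1)=K+k\alpha r$.
Exactly one voter approves $a$, so $\cost(a)\ge3K+k\alpha r-2$.
Since $k\alpha r\le\gamma K\alpha r=K/3$,
\[
\cost(a)-\tfrac52\cost(c_1)\ \ge\ \tfrac12K-\tfrac32k\alpha r-2\ \ge\ -2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
For every $j\in\{1,\dots,K-1\}$, there is an admissible table with $\cost(c_{j+1})\ge K$ and $\cost(c_j)\ge\frac52\cost(c_{j+1})-8$.
\end{lemma}

\begin{proof}
Let $\xi=\frac{\alpha-1}{\alpha+1}$, so that $\alpha\xi+1=\alpha-\xi$. Let $Q=\{c_1,\dots,c_j\}$.
The row of a voter $v$ of type $i$ is as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Type & Nearest candidates & Farthest candidates & All others\\
\midrule
$i>j$ & $1$ for $t_v,c_i,\dots,c_{j+1}$ & --- & $\alpha$\\
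$1\le i\le j$ & $1$ for $t_v$ & $2\alpha+1$ for $c_j,\dots,c_{i+1}$ & $\alpha$\\
$i=0$ & $\xi$ for $t_v$ & $\alpha\xi+\alpha+1$ for $c_j,\dots,c_1$ & $\alpha\xi$\\
\bottomrule
\end{tabular}
\end{center}
For $i=j$, the list $c_j,\dots,c_{i+1}$ is empty.
Conditions (T1) and (T2) can be read off the ballots.
For (T3), notice that a voter of positive type has entries in $\{\alpha,2\alpha+1\}$ on $Q$ and in $\{1,\alpha\}$ outside $Q$.
Consider two voters $v,w$.
\begin{itemize}
\item If both have type greater than $j$, then differences are at most $\alpha-1<2$ and sums are at least $2$.
\item If both have positive type and $v$ has type at most $j$, then differences are at most $\alpha+1$.
The only entry of $v$ below $\alpha$ is at $t_v$, where $w$ has entry $\alpha$. So sums are at least $\alpha+1$.
\item If both have type $0$, then differences are at most $(\alpha-1)\xi$ and sums are at least $(\alpha+1)\xi$.
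\item If only $v$ has type $0$, then the sum is $\xi+\alpha$ at $t_v$ and at least $\alpha\xi+1=\alpha-\xi$ elsewhere.
Outside $Q$, all entries lie in $[\xi,\alpha]$.
On $Q$, the difference is $\alpha\xi+1$ or $\alpha-\alpha\xi$.
So differences are at most $\alpha-\xi$.
\end{itemize}
The table is thus admissible. The $K$ voters of positive type ensure that $\cost(c_{j+1})\ge K$.

Each voter $v$ contributes $d(v,c_j)-\frac52d(v,c_{j+1})$ to $\cost(c_j)-\frac52\cost(c_{j+1})$. This contribution equals
\[
\alpha-\tfrac52\ \ (i>j),\qquad
-\tfrac32\alpha\ \ (i=j),\qquad
1-\tfrac\alpha2\ \ (1\le i<j),\qquad
h:=\alpha+1-\tfrac32\alpha\xi\ \ (i=0).
\]
Let $M=\max\{\frac52-\alpha,\ \frac\alpha2-1\}\ge0$. We have $\gamma h=\frac1{12}\big(7-\alpha+\frac2\alpha\big)$, and therefore
\[
\gamma h-\Big(\frac52-\alpha\Big)=\frac{(\alpha-2)(11\alpha-1)}{12\alpha}\ge0
\qquad\text{and}\qquad
\gamma h\ge\frac38>\frac\alpha2-1 .
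\]
So $\gamma h\ge M$. Using $0<h\le\alpha+1$ and $k\ge\gamma K-1$, we conclude that
\[
\cost(c_j)-\tfrac52\cost(c_{j+1})\ \ge\ -KM-\tfrac32\alpha+(\gamma K-1)h\ \ge\ -\tfrac52\alpha-1\ \ge\ -8. \qedhere
\]
\end{proof}

Whichever candidate a rule elects in this election, one of \cref{lem:far,lem:chain} applies to him.
By \cref{lem:tables}, the distortion of the rule is at least $\frac52-\frac8K$.
Letting $K\to\infty$ completes the proof of \cref{thm:lower}. \qed

\section{Conclusion and Future Directions}
\label{sec:conclusion}

We showed that one approval line on each ranked ballot is enough for a deterministic rule to beat distortion 3, and we identified exactly the thresholds for which this is possible.
The rule constructs a veto matching along cycles, so that no voter vetoes a candidate she approves.
We also showed that ballots alone cannot match the guarantee that is available when the distances between candidates are known.

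The main remaining question is the exact value of $\inf_\alpha\dist^*(\alpha)$.
At $\alpha=2$, the two-group election of \cref{prop:extreme} and our chain election both give exactly $5/2$, although they are quite different.
This makes $5/2$ a natural guess, but we have no proof.
Every inequality in \cref{lem:basic} compares distances through the candidate $o$ or the winner $a$.
A sharper analysis could also use the fact that two voters who approve a common candidate are close to one another.

\approvalveto makes arbitrary choices, so it is not anonymous or neutral.
Kizilkaya and Kempe \cite{KK23} removed such choices from \pluralityveto by letting all vetoes happen simultaneously.
It would be interesting to find a simultaneous version of \cycleveto that keeps the guarantee of \cref{thm:main} and is also monotone.
Finally, one can ask how quickly the optimal distortion falls when each voter draws two or more lines through her ranking.

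\end{document}
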